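\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\title{Bulk-edge correspondence for periodic \\ two-dimensional models with overlapping bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Bb}{{\cal B}}
\newcommand{\Dd}{{\cal D}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Ff}{{\cal F}}
\newcommand{\Rr}{{\cal R}}
\newcommand{\Ss}{{\cal S}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Vv}{{\cal V}}
\newcommand{\one}{{\bf 1}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\EI}{Ei}
\DeclareMathOperator{\SF}{Sf}
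\DeclareMathOperator{\Wind}{Wind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\Box$\vspace{.2cm}}

\begin{document}

\maketitle

\begin{abstract}
A group of Bloch bands has a Chern number as soon as it is separated from the other bands at each quasi-momentum, whereas the bulk-edge correspondence requires a separation in energy. This requirement is removed here for periodic tight-binding models. When the bands overlap, the edge states can disappear altogether. They are replaced by points at which the edge reflects a Bloch wave entirely into the other bands, and the Chern number is the signed count of edge bands and of such points. For odd time-reversal symmetry the same count over half of the edge Brillouin zone gives the $\ZM_2$-invariant. Total interband reflection persists at disordered edges which do not trap the particle.

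\vspace{.1cm}

MSC: 81V70, 47B36, 81U20
\end{abstract}

\section{Introduction}

Hatsugai \cite{Hat} found that the Chern numbers of the Harper model can be read off its boundary spectrum, and this was extended to disordered systems in \cite{KRS,EG}. Avila, Schulz-Baldes and Villegas-Blas \cite{ASV} treated periodic models with transfer matrices of any size. To an energy $E$ in a gap they attached a Bott-Maslov index $\EI(E)$ and, for odd time-reversal symmetry, an index $\EI_2(E)$. Their Theorems~2 and 4 state that the spectral projection $P$ between two gap energies $E_-<E_+$ satisfies
\begin{equation}
\label{eq-ASV}
\Ch(P)=\EI(E_+)-\EI(E_-)\;,\qquad
\Ch_2(P)=\EI_2(E_+)+\EI_2(E_-)\bmod 2\;.
\end{equation}
The second identity was obtained for models deformable to spin conserving ones. Graf and Porta \cite{GP} proved a $\ZM_2$-correspondence without this restriction, and also related the Chern number to reflection phases through Levinson's theorem. The correspondence is now known for disordered $\ZM_2$-insulators \cite{FSS}, for mobility gaps \cite{EGS,BSS} and for curved edges \cite{DSZ,MS}. All these results select $P$ by a spectral or mobility gap. The gap may move with the quasi-momentum $k$ along the edge \cite[Proposition~2]{ASV}, but it must not close. The identity between edge current and magnetization in \cite{CMT} needs no gap, but without one it does not equate integers.

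The bulk invariants need much less. It suffices that the bands do not touch at any point of the Brillouin zone, and they may then overlap in energy, as they do in semimetals like antimony \cite{FK}. Model studies show that boundary states can dissolve in the bulk continuum in this situation \cite{BR,MU}. The first aim of this paper is to determine what remains of \eqref{eq-ASV}. Where bands overlap, the edge reflects a Bloch wave of $P$ partly into $P$ and partly into $\one-P$. Let $r(k,E)$ be the block of the reflection matrix from $P$ to $P$. At a zero of $\det r$, some wave changes bands with probability one. In the typical case the result reads
\begin{equation}
\label{eq-main}
\Ch(P)\;=\;\SF\;-\sum_{p\,:\,\det r(p)=0}\Wind_p(\det r)\;,
\end{equation}
where $\SF$ is the net number of edge bands leading from the bands of $P$ to the others. Theorem~\ref{theo-chern} proves this, together with a version that allows for all degeneracies. Nothing is assumed about the relative position of the bands. If there are gaps, the sum is empty and one recovers \eqref{eq-ASV}.

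The second aim is the corresponding statement for the $\ZM_2$-invariant (Theorem~\ref{theo-Z2}). The third is stability. For a disordered edge which does not trap the particle, a non-trivial invariant forces the existence of wave packets changing bands with probability arbitrarily close to one (Theorem~\ref{theo-rough}). This last result gives existence only, and no counting formula. Section~\ref{sec-example} solves a model with Chern number $-1$ and no edge state, so that the new term in \eqref{eq-main} cannot be omitted.

The method continues the intersection theory of \cite{ASV} into the bands by a limiting absorption principle in which $P$ and $\one-P$ receive opposite signs. The gapped correspondence for the flat Hamiltonian $\one-2P$ is used as an input. Unitary reflection matrices of insulators were linked to bulk invariants in \cite{FHA,ST}. Zeros of blocks of a scattering matrix are known in optics as reflectionless modes \cite{SHS}. We are not aware of an earlier link between such zeros and the invariants of overlapping bands.

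\section{Periodic Hamiltonians and their bands}

Let $H$ be a self-adjoint, translation invariant operator of finite range on $\ell^2(\ZM^2,\CM^L)$. Its action on the plane waves $e^{\imath(kn_1+qn_2)}u$ defines the Bloch matrices $H(k,q)$. After merging finitely many rows into one, the Fourier transform in $n_1$ decomposes $H$ into Jacobi operators
$$
(H(k)\psi)_n\;=\;A\psi_{n+1}+B\psi_n+A^*\psi_{n-1}\;,\qquad n\in\ZM\;,
$$
where the matrices $A$ and $B=B^*$ are trigonometric polynomials in $k$.

\vspace{.2cm}

\noindent{\bf Hypothesis:} {\it None of the operators $H(k)$ has an eigenvalue.}

\vspace{.2cm}

Equivalently, $q\mapsto\det(H(k,q)-E)$ never vanishes identically. This follows from the invertibility of $A$ assumed in \cite{ASV}. The remark after Theorem~\ref{theo-chern} explains how to dispense with it.

\subsection{Band projections}

\begin{defini}
A band projection is a translation invariant orthogonal projection $P$ which commutes with $H$ and has real analytic Bloch matrices $P(k,q)$.
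\end{defini}

The main example is the projection on a group of bands which at no $(k,q)$ touches the remaining ones. If $H$ conserves a spin component, the spin sectors of such a group are further examples. The Chern number is
$$
\Ch(P)\;=\;\frac{1}{2\pi\imath}\int dk\,dq\;\Tr\bigl(P\,[\partial_kP,\partial_qP]\bigr)\;.
$$
Neither the definition nor this number is affected by merging rows. Set
$$
P_+=P\;,\qquad P_-=\one-P\;,\qquad Q=P_+-P_-\;.
$$
Let $\Sigma_\pm\subset\SM^1\times\RM$ be the compact set of points $p=(k,E)$ such that $E$ lies in the spectrum of $H(k)$ on $\Ran P_\pm(k)$. The {\it overlap} is $\Omega=\Sigma_+\cap\Sigma_-$.

\subsection{Transfer matrices and currents}

For $\zeta\in\CM$ let $\Ss(k,\zeta)$ be the space of sequences $(\psi_n)_{n\geq0}$ solving $(H(k)\psi)_n=\zeta\psi_n$ for $n\geq1$. Such a solution is determined by $(\psi_1,\psi_0)\in\CM^{2L}$, see Appendix~\ref{app-jacobi}. We identify it with this vector, whose norm is denoted by $|\psi|$. The transfer matrix is the shift $(\Tt\psi)_n=\psi_{n+1}$ on $\Ss(k,\zeta)$. The current $j(\psi)=2\im\langle\psi_1|A^*\psi_0\rangle$ satisfies
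\begin{equation}
\label{eq-current}
j(\psi)-j(\Tt\psi)\;=\;2\,\im(\zeta)\,\|\psi_1\|^2\;.
\end{equation}
For a Bloch wave $\psi_n=e^{\imath qn}u$ it equals $\langle u|\partial_qH(k,q)u\rangle$.

Now let $\zeta=E$ be real. The generalized eigenspaces of $\Tt$ inside the unit circle span the space $\Ee^<$ of decaying solutions. Those on the circle consist of plane waves multiplied by polynomials. These extend to $\ZM$, where $P(k)$ acts on them by convolution and splits them into spaces $\Ee_+$ and $\Ee_-$ fixed by $P_+$ and $P_-$. Note that $\Ee_\pm\neq\{0\}$ exactly on $\Sigma_\pm$.

\begin{defini}
The point $(k,E)$ is regular if, for all real $q$ and both signs, the form $\partial_qH(k,q)$ is definite on $\ker(H(k,q)-E)\cap\Ran P_\pm(k,q)$. At such a point, $\Ee^{\rm in}_\pm$ and $\Ee^{\rm out}_\pm$ denote the spans of the Bloch waves in $\Ee_\pm$ with negative and positive current.
\end{defini}

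Only thresholds and band crossings can fail to be regular. The following is proved in Appendix~\ref{app-jacobi}.

\begin{proposi}
\label{prop-regular}
The regular points form an open set, on which $\Ee_\pm=\Ee^{\rm in}_\pm\oplus\Ee^{\rm out}_\pm$. The spaces $\Ee^<$, $\Ee^{\rm in}_\pm$, $\Ee^{\rm out}_\pm$ vary continuously and are mutually $j$-orthogonal, and $j$ is respectively zero, negative definite and positive definite on them. Moreover, $\dim\Ee^{\rm in}_\pm=\dim\Ee^{\rm out}_\pm$ and $\dim(\Ee^<\oplus\Ee^{\rm out}_+\oplus\Ee^{\rm out}_-)=L$.
\end{proposi}

\section{Half-space operators}

Let $\hH$ be the restriction of $H$ to $\ZM\times\NM$ plus a self-adjoint boundary term $W$ of finite range, supported in finitely many rows. Until Section~\ref{sec-rough}, $W$ is translation invariant along the edge. Merging rows again, we may assume that it lives on the row $n=0$. Then $\psi\in\Ss(k,E)$ solves $\hH(k)\psi=E\psi$ if and only if
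$$
\Bb\psi\;=\;A\psi_1+(B+W-E)\psi_0
$$
vanishes. This boundary condition implies $j(\psi)=0$.

\subsection{The reflection matrix}

Call $(k,E)$ a {\it scattering point} if it is regular and $E$ is not an eigenvalue of $\hH(k)$. At a regular point, a solution in $\Ee^<\oplus\Ee^{\rm out}_+\oplus\Ee^{\rm out}_-$ with zero current decays. Hence the scattering points are the regular points at which $\Bb$ is invertible on this space, and they form an open set. There, each incoming wave is completed by a unique outgoing wave and a unique decaying solution to an element of $\ker\Bb$. The map from incoming to outgoing waves is the reflection matrix. It preserves $|j|$. Its block
$$
r(k,E)\,:\;\Ee^{\rm in}_+\to\Ee^{\rm out}_+
$$
is a square matrix. A wave in $\ker r$ arrives in the bands of $P$, and all of its current leaves in the bands of $\one-P$.

\subsection{Edge states and converting states}

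Let $\hQ$ be the compression of $Q$ to the half-space. Fix $E_*>\|H\|+\|\hH\|$ and set $\Rr=\SM^1\times[-E_*,E_*]$. For $\eps>0$ consider
\begin{equation}
\label{eq-F}
F_\eps(k,E)\;=\;\hH(k)+\imath\eps\,\hQ(k)-E\;.
\end{equation}
Up to a term of finite rank this is a Toeplitz operator. Its symbol is invertible because $H$ and $Q$ commute, and stays so when $H-E$ is scaled to zero. Thus $F_\eps$ is Fredholm of index zero at every real energy. Let $\Phi_\eps(k,E)$ be the space of $\psi\in\ell^2(\NM,\CM^L)$ with $(F_\eps\psi)_n=0$ for all $n\geq1$. A {\it limit plane} at $p$ is a limit of planes $\Phi_{\eps_m}(p_m)$ with $\eps_m\downarrow0$ and $p_m\to p$, taken in $\CM^{2L}$. The next result is also proved in Appendix~\ref{app-jacobi}.

\begin{theo}
\label{theo-planes}
For small $\eps>0$ and $p\in\Rr$, the map $\psi\mapsto(\psi_1,\psi_0)$ identifies $\Phi_\eps(p)$ with an $L$-dimensional plane in $\CM^{2L}$, continuous in $(p,\eps)$, on which uniformly
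\begin{equation}
\label{eq-bdry}
(F_\eps\psi)_0\;=\;\Bb\psi+O(\eps|\psi|)\;.
\end{equation}
Each limit plane has the form $\Ee^<\oplus{\cal I}\oplus{\cal O}$ with $\Tt$-invariant spaces ${\cal I}\subset\Ee_+$ and ${\cal O}\subset\Ee_-$, where $j\leq0$ on ${\cal I}$ and $j\geq0$ on ${\cal O}$. At a regular point the only limit plane is $\Ee^<\oplus\Ee^{\rm in}_+\oplus\Ee^{\rm out}_-$. If all $H(k,q)$ have simple spectrum, the limit plane is unique at every point.
\end{theo}

On an open set where the limit plane $\Phi_0$ is unique, it extends $\Phi_\eps$ continuously to $\eps=0$. In the gaps of $H(k)$ it is the plane of contracting directions used in \cite{ASV}.

\begin{defini}
A converting state at $p$ is a non-zero $\psi$ in a limit plane at $p$ with $\Bb\psi=0$. The set of points carrying a converting state is denoted by $Z$.
\end{defini}

A converting state thus solves $\hH(k)\psi=E\psi$, is incoming in $P$ and is outgoing in $\one-P$. Either wave may be absent, so $Z$ contains all eigenvalues of the $\hH(k)$. By construction $Z$ is compact, and it lies in the interior of $\Rr$.

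\subsection{The edge index}

A {\it piece} of $Z$ is a subset $C$ which is open and closed in $Z$. Choose a finite union $\Dd\subset\Rr$ of closed rectangles with $C$ in its interior and $\Dd\cap Z=C$. Complex vector bundles over $\Dd$ are trivial, so $\Phi_\eps$ has a continuous frame, denoted by the same letter. Winding numbers refer to the positive orientation of the $(k,E)$-plane.

\begin{defini}
The edge index of a piece $C$ is, for small $\eps>0$,
$$
\EI(C)\;=\;-\,\Wind_{\partial\Dd}\,\det(\Bb\,\Phi_\eps)\;.
$$
\end{defini}

On compact sets disjoint from $Z$, the restriction of $\Bb$ to $\Phi_\eps$ has a uniformly bounded inverse for small $\eps$. Hence $\EI(C)$ is independent of $\eps$, $\Dd$ and the frame, and it is additive in $C$. By \eqref{eq-bdry} it agrees with the index of Fredholm families recalled in Appendix~\ref{app-index}, computed with $\Vv$ equal to the row $n=0$:
\begin{equation}
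\label{eq-ind}
\EI(C)\;=\;\ind(F_\eps,\Dd)\;.
\end{equation}

The next two propositions evaluate the index in terms of $\hH$ itself. Let $s$ be a continuous real function which is positive on $\Sigma_+\setminus\Omega$ and negative on $\Sigma_-\setminus\Omega$, for instance the difference of the distances to $\Sigma_-$ and $\Sigma_+$. Outside $\Omega$ it vanishes only in gaps of $H(k)$. There the eigenvalues of $\hH(k)$ form the edge bands $E^{\rm e}_m(k)$.

\begin{proposi}
\label{prop-bands}
If $C\cap\Omega=\emptyset$, then $\EI(C)$ is the net number of edge bands in $C$ along which $s(k,E^{\rm e}_m(k))$ passes from positive to negative values as $k$ increases.
\end{proposi}

\pf Choose $\Dd$ disjoint from $\Omega$. Consider $F_\eps+\imath\tau s$ for $\eps\geq0$ and $\tau\in[0,1]$, not both zero. On $\Ran P_\pm$ its symbol is $H-E+\imath(\tau s\pm\eps)$. This is invertible since $\pm s>0$ on $\Sigma_\pm\cap\Dd$, so the operators are Fredholm on $\Dd$.

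They are invertible on $\partial\Dd$ for small $\eps$. Otherwise there are unit null vectors $\psi^m$ at parameters $\eps_m\to0$, $\tau_m$ and $p_m\to p=(k,E)\in\partial\Dd$. Taking imaginary parts gives
\begin{equation}
\label{eq-imag}
\eps_m\,\langle\psi^m|\hQ\psi^m\rangle+\tau_m\,s(p_m)\;=\;0\;.
\end{equation}
Thus $\tau_ms(p_m)\to0$ and $(\hH(k)-E)\psi^m\to0$. As $p\notin Z$, the energy $E$ is not an eigenvalue, so $\psi^m\to0$ weakly. Extended by zero, the $\psi^m$ then satisfy $(H(k)-E)\psi^m\to0$. Hence $p$ lies in exactly one of the sets $\Sigma_\pm$, and $\langle\psi^m|\hQ\psi^m\rangle\to\pm1$. Since $\pm s(p)>0$, this contradicts \eqref{eq-imag}.

One can therefore raise $\tau$ to $1$ and then lower $\eps$ to $0$ without changing the index. Proposition~\ref{prop-flow}(i), applied to $\hH(k)-E+\imath s$, concludes the proof.\fin

\begin{proposi}
\label{prop-vortex}
A scattering point lies in $Z$ if and only if $\det r$ vanishes there. If $\Dd$ consists of scattering points, then $\EI(C)=-\Wind_{\partial\Dd}\det r$, with $r$ written in frames that are continuous on $\Dd$.
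\end{proposi}

\pf By Theorem~\ref{theo-planes} one may put $\eps=0$. Compose $\Bb$ on $\Ee^<\oplus\Ee^{\rm in}_+\oplus\Ee^{\rm out}_-$ with the inverse of $\Bb$ on $\Ee^<\oplus\Ee^{\rm out}_+\oplus\Ee^{\rm out}_-$. The result is the identity on $\Ee^<\oplus\Ee^{\rm out}_-$, and its remaining diagonal block is $-r$. Therefore $\det(\Bb\Phi_0)$ is $\det r$ times a continuous function without zeros on $\Dd$.\fin

\subsection{Edge index and Chern number}

\begin{theo}
\label{theo-chern}
Let $P$ be any band projection.

\noindent{\rm (i)} For every decomposition of $Z$ into pieces $C_1,\ldots,C_N$,
$$
\Ch(P)\;=\;\EI(C_1)+\cdots+\EI(C_N)\;.
$$
{\rm (ii)} Suppose that $Z\cap\Omega$ is a finite set of scattering points. Let $\SF$ be the net number of edge bands along which $s$ passes from positive to negative values. Then
$$
\Ch(P)\;=\;\SF\;-\sum_{p\in Z\cap\Omega}\Wind_p(\det r)\;,
$$
where $\Wind_p$ is the winding number along a small circle around $p$.
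\end{theo}

\pf We use the gapped correspondence for the Hamiltonian $\one-2P$ \cite{KRS,PS} in the following form. For every continuous family of projections $P(k,q)$,
\begin{equation}
\label{eq-toeplitz}
\Ch(P)\;=\;\mbox{net number of eigenvalues of $\hQ(k)$ passing $0$ downwards}
\end{equation}
as $k$ runs through $\SM^1$. Now the operators $\tau\hH(k)+\imath\eps\hQ(k)-E$, $\tau\in[0,1]$, are Fredholm on $\Rr$ and invertible on $\partial\Rr$. By \eqref{eq-ind}, homotopy invariance, Proposition~\ref{prop-flow}(i) and \eqref{eq-toeplitz},
$$
\EI(Z)\;=\;\ind(F_\eps,\Rr)\;=\;\ind(\imath\eps\hQ-E,\Rr)\;=\;\Ch(P)\;.
$$
This proves (i). By Proposition~\ref{prop-regular}, regular points of $\Omega$ are interior points of $\Omega$. Under the assumption of (ii), each point of $Z\cap\Omega$ is therefore a piece, and so is $Z\setminus\Omega$. It remains to apply Propositions~\ref{prop-bands} and \ref{prop-vortex}.\fin

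In particular, if $\Ch(P)\neq0$, then either an edge band leads from the bands of $P$ to the other bands or back, or there is a converting state in the overlap. For the spectral projection between two gap energies, $\Omega$ is empty and one can take $s=(E-E_-)(E_+-E)$. Since $\EI(E)$ counts the edge bands crossing $E$ with the sign of their slope \cite[Propositions~1 and 2]{ASV}, part (ii) is then the first identity in \eqref{eq-ASV}.

\vspace{.2cm}

\noindent{\bf Remark.} Without the Hypothesis, add to $Z$ the closed set of points $(k,E)$ with $E$ an eigenvalue of $H(k)$, and take \eqref{eq-ind} as the definition of the index. The proof of Theorem~\ref{theo-planes} is local and applies outside this set. Propositions~\ref{prop-bands} and \ref{prop-vortex} and Theorem~\ref{theo-chern} then hold with the same proofs.

\vspace{.2cm}

The assumption in (ii) is typical in the following sense. A threshold of $P_\pm$ is a point at which $\Ee_\pm$ contains a Bloch wave with zero current.

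\begin{proposi}
Suppose that all $H(k,q)$ have simple spectrum and that $P_+$ and $P_-$ have only finitely many common thresholds. Then the assumption of {\rm Theorem~\ref{theo-chern}(ii)} holds for almost every constant self-adjoint matrix $W$.
\end{proposi}

\pf Here $P$ is a sum of eigenprojections, and the description of $\Phi_0$ in Appendix~\ref{app-jacobi} shows that all sets below are semi-algebraic in the coordinate $e^{\imath k}$. For each $k$ there are finitely many thresholds, and all other points are regular. We estimate the real dimension of the set of triples $(p,\CM\psi,W)$ with $p\in\Omega$, $0\neq\psi\in\Phi_0(p)$ and $\Bb\psi=0$.

One has $\psi_0\neq0$, because otherwise $\psi$ would extend by zero to a solution on $\ZM$ and hence vanish. Given $p$ and $\psi$, the equation $\Bb\psi=0$ prescribes $W\psi_0$, which leaves at most $L^2-(2L-1)$ dimensions for $W$. The lines in $\Phi_0(p)$ form a set of dimension $2L-2$. Unless $p$ is a common threshold, $\Phi_0(p)$ contains a wave with non-zero current, and the condition $j(\psi)=0$ lowers this dimension to at most $2L-3$.

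The triples over thresholds therefore have dimension at most $L^2-1$, and those over regular points at most $L^2$. At regular points of $\Omega$ one has $\dim\Ee^<\leq L-2$, so the triples there with decaying $\psi$ have dimension at most $L^2-3$. Projecting to the $L^2$-dimensional space of matrices $W$ proves the claim.\fin

\section{Models with odd time-reversal symmetry}

Let $\Theta$ be an on-site anti-unitary operator with $\Theta^2=-\one$ which commutes with $H$, $P$ and $\hH$.

\subsection{The bulk and edge $\ZM_2$-indices}

There is a continuous splitting $P(k,q)=P_\uparrow(k,q)\oplus P_\downarrow(k,q)$ with $\Theta P_\uparrow(k,q)\Theta^{-1}=P_\downarrow(-k,-q)$. Indeed, choose it at the four fixed points from bases of Kramers pairs. The other cells of a symmetric cell decomposition of the torus come in pairs. One can extend $P_\uparrow$ over one cell of each pair because Grassmannians are connected and simply connected. As in \cite{ASV}, set
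$$
\Ch_2(P)\;=\;\Ch(P_\uparrow)\bmod2\;.
$$
Theorem~\ref{theo-Z2} shows in passing that this does not depend on the splitting.

At $k=0$ and $k=\pi$, the operators $K=\tau\hH(k)+\imath\eps\hQ(k)$ satisfy $\Theta K\Theta^{-1}=K^*$. The Riesz projection $\Pi$ of a discrete eigenvalue then obeys $\Theta\Pi\Theta^{-1}=\Pi^*$. Hence the antisymmetric bilinear form $\langle\Theta\phi|\psi\rangle$ is non-degenerate on $\Ran\Pi$, and the algebraic multiplicity is even. The index $\ind_2$ of Proposition~\ref{prop-flow}(ii) is thus available.

\begin{defini}
The edge $\ZM_2$-index of a piece $C$ is $\EI_2(C)=\ind_2(F_\eps,\Dd)$, for small $\eps>0$.
\end{defini}

This index is additive. If $C$ avoids the lines $k=0$ and $k=\pi$, it is the parity of $\EI(C\cap\{0<k<\pi\})$.

\subsection{Equality of the $\ZM_2$-indices}

\begin{theo}
\label{theo-Z2}
Let $P$ be any band projection commuting with $\Theta$.

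\noindent{\rm (i)} One has $\Ch_2(P)=\EI_2(Z)$.

\noindent{\rm (ii)} Suppose that $Z\cap\Omega$ is a finite set of scattering points, none with $k\in\{0,\pi\}$. Choose $s$ non-zero at the eigenvalues of $\hH(0)$ and $\hH(\pi)$, and let $\SF_{[0,\pi]}$ be the contribution of $0\leq k\leq\pi$ to $\SF$. Then
$$
\Ch_2(P)\;=\;\SF_{[0,\pi]}\;+\sum_{p\in Z\cap\Omega,\;0<k<\pi}\Wind_p(\det r)\quad\bmod2\;.
$$
\end{theo}

\pf The homotopy in the proof of Theorem~\ref{theo-chern} preserves $\ind_2$. Thus $\EI_2(Z)$ is the parity of the spectral flow of $\hQ(k)$, $k\in[0,\pi]$, through a small non-zero level. To compute it, pass to $\CM^L\otimes\CM^2$ and let time reversal also exchange the two basis vectors of $\CM^2$. If $e_\alpha$ is the projection on $(\cos\alpha,\sin\alpha)$, then
$$
P_\uparrow\otimes e_\alpha+P_\downarrow\otimes e_{\pi/2-\alpha}\;,\qquad0\leq\alpha\leq\tfrac{\pi}{4}\;,
$$
is a path of time-reversal invariant projections, along which the parity is constant. At $\alpha=\pi/4$ the associated Toeplitz operator is $\hQ\oplus(-\one)$, and at $\alpha=0$ it is $\hQ_\uparrow\oplus\hQ_\downarrow$. Now $\hQ_\downarrow(k)$ is anti-unitarily equivalent to $\hQ_\uparrow(-k)$. Modulo $2$, the flow of the direct sum over $[0,\pi]$ is therefore the flow of $\hQ_\uparrow$ over the whole circle. So (i) follows from \eqref{eq-toeplitz}.

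For (ii), decompose $Z$ as before. The points of $Z\cap\Omega$ are covered by Proposition~\ref{prop-vortex}. For $Z\setminus\Omega$ use the homotopy of Proposition~\ref{prop-bands}, which also preserves $\ind_2$.\fin

For the spectral projection between two gaps, (ii) is the second identity in \eqref{eq-ASV}.

\section{Disordered edges}
\label{sec-rough}

The boundary term $W$ is still bounded, of finite range and supported in finitely many rows, but it no longer needs to be periodic. Let $\sigma_\pm$ be the spectrum of $H$ on $\Ran P_\pm$, and let $X_2$ be the distance from the edge.

\begin{defini}
The edge is non-trapping on an open set $O\subset\RM$ if, for some weight $w=(1+X_2)^{-a}$ with $a>0$, the operator-valued measure $I\mapsto w\chi_I(\hH)w$ has a norm continuous density $\rho(E)$ on $O$.
\end{defini}

This holds under the usual limiting absorption principle, namely if $w(\hH-\zeta)^{-1}w$ extends continuously from the upper half-plane to $O$.

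\begin{theo}
\label{theo-rough}
Let the edge be non-trapping on a finite union $O$ of open intervals such that no component of $\RM\setminus O$ meets both $\sigma_+$ and $\sigma_-$. Suppose that $\Ch(P)\neq0$, or that $H$, $P$, $\hH$ commute with $\Theta$ and $\Ch_2(P)=1$. Then there is an $E_0\in\sigma_+\cap\sigma_-$ with the following property. For each $\delta>0$ there is a unit vector $\phi$ with $\hH$-spectral support in $[E_0-\delta,E_0+\delta]$ such that
$$
\lim_{t\to-\infty}\|Pe^{-\imath t\hH}\phi\|^2\;\geq\;1-\delta\;,\qquad
\lim_{t\to+\infty}\|Pe^{-\imath t\hH}\phi\|^2\;\leq\;\delta\;.
$$
\end{theo}

\pf The gapped correspondence \cite{EG,FSS} enters through the following consequence, see also \cite{BW,BC}. Let $h$ be a self-adjoint half-space operator such that the matrix elements of $h-\hQ$ between sites $x$ and $y$ are $O(e^{-c(|x-y|+x_2)})$. If $\Ch(P)\neq0$, or if $h$ commutes with $\Theta$ and $\Ch_2(P)=1$, then $h$ is not invertible. (The bulk $\ZM_2$-index of \cite{FSS} is the parity of $\dim\ker PUP$ on $\Ran P$, where $U$ inserts a flux. It equals $\Ch_2(P)$ because $U$ commutes with $P_\uparrow$ and $P_\downarrow$ up to compact operators \cite{SB}.)

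Choose a bounded continuous $s:\RM\to\RM$ with $s\geq0$ near $\sigma_+$, $s\leq0$ near $\sigma_-$ and no zeros outside $O$. A sum of signed bump functions around the components of $\RM\setminus O$ will do. Put $K=\hH+\imath\eps\hQ$ and $F=K-E+\imath s(E)$.

We claim that for each $\eps>0$ there is an energy $E_\eps$ at which $F$ is not bounded below. Otherwise $F$, being invertible for large $|E|$, is invertible for all $E$ by continuity. Let $\Pi$ be the Riesz projection of $K$ for the spectrum above the curve $E-\imath s(E)$. For $H+\imath\eps Q$ the same contour integral gives $P$. By the Combes-Thomas estimate and the resolvent identity, $h=\Pi+\Pi^*-\one$ has the decay required above. In the symmetric case $\Theta\Pi\Theta^{-1}=\Pi^*$, so $h$ commutes with $\Theta$. But $h^2=\one+(\Pi-\Pi^*)^*(\Pi-\Pi^*)\geq\one$, a contradiction.

The real and imaginary parts of $F$ show that $|E_\eps|\leq\|\hH\|$ and $|s(E_\eps)|\leq\eps$. Along a sequence $\eps\downarrow0$ we thus have $E_\eps\to E_0\in O$. With $N=(\hH-E_\eps)^2+\eps^2$, non-trapping gives
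\begin{equation}
\label{eq-poisson}
\eps\,wN^{-1}w\;\to\;\pi\rho(E_0)\qquad\mbox{in norm}\;.
\end{equation}
Take unit vectors $\psi$ with $\|F\psi\|\leq\eps^2$. Then $\langle\psi|N\psi\rangle=O(\eps^2)$, so $\|w\psi\|^2=O(\eps)$ by \eqref{eq-poisson}, and hence $(H-E_0)\psi\to0$. If $E_0$ belonged to only one of the sets $\sigma_\pm$, then $\langle\psi|\hQ\psi\rangle\to\pm1$ and $\pm s(E_\eps)\geq0$. This would give $|\im\langle\psi|F\psi\rangle|\geq\eps/2$, which is impossible. Thus $E_0\in\sigma_+\cap\sigma_-$, and $s$ vanishes near $E_0$. Consequently
$$
F^*F=N+\eps\,wJ_\eps w\;,\qquad
J_\eps=w^{-1}\bigl(\imath[\hH,\hQ]-\eps(\one-\hQ^2)\bigr)w^{-1}\;.
$$
Here $J_\eps$ is bounded since $[\hH,\hQ]$ and $\one-\hQ^2$ decay exponentially away from the edge. As $F^*F$ is not invertible, $-1$ lies in the spectrum of $\eps wN^{-1}wJ_\eps$. By \eqref{eq-poisson} it lies in the spectrum of $\pi\rho(E_0)^{1/2}J_0\rho(E_0)^{1/2}$. So there is a vector $f$ with
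$$
\langle f|\rho(E_0)f\rangle=1\;,\qquad
\pi\,\langle\rho(E_0)f|J_0\,\rho(E_0)f\rangle<-1+\delta\;.
$$
For a small interval $I$ around $E_0$ set $\phi=|I|^{-1/2}\chi_I(\hH)wf$ and $\phi_t=e^{-\imath t\hH}\phi$. Then $w\phi_t=|I|^{-1/2}\int_IdE\,e^{-\imath tE}\rho(E)f$ and $\partial_t\|P\phi_t\|^2=\frac12\langle w\phi_t|J_0w\phi_t\rangle$. By Plancherel's theorem this derivative is integrable, and
$$
\int_\RM dt\;\partial_t\|P\phi_t\|^2\;=\;\frac{\pi}{|I|}\int_IdE\;\langle\rho(E)f|J_0\,\rho(E)f\rangle\;.
$$
As $I$ shrinks, $\|\phi\|\to1$. After normalization the integral is therefore below $-1+\delta$ for small $I$. Since $0\leq\|P\phi_t\|^2\leq1$, both bounds follow.\fin

\section{A model without edge states}
\label{sec-example}

Add a scalar hopping term to the model of Qi, Wu and Zhang \cite{QWZ}:
$$
H(k,q)\;=\;2t\cos q+\begin{pmatrix}\sin k&M+e^{-\imath q}\\M+e^{\imath q}&-\sin k\end{pmatrix}\;,\qquad M=1+\cos k\;.
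$$
The bands are $2t\cos q\pm|d|$ with $d=(M+\cos q,\sin q,\sin k)\neq0$. The projection $P$ on the lower band does not depend on $t$. The map $d/|d|$ takes the value $(-1,0,0)$ only at $(\pi,\pi)$, with positive orientation, and so $\Ch(P)=-\deg(d/|d|)=-1$. For $t=0$ and $W=0$, the states $\psi_n=(-M)^n\binom{1}{0}$ with $M<1$ form the edge band $E=\sin k$. It crosses the gap once downwards, in agreement with the sign in \eqref{eq-toeplitz}.

\begin{proposi}
Let $t=1$ and $W=0$. Then no $\hH(k)$ has an eigenvalue, and $Z$ consists of the single scattering point $(\pi,0)$. The converting state is
$$
\psi_n\;=\;\bigl(z^{n+1}-(-z)^{n+1}\bigr)\binom{1}{-z}\;,\qquad z=e^{\imath\pi/3}\;.
$$
Furthermore, the edge is non-trapping on $\RM$ for every sufficiently small, possibly disordered $W$ supported in a given number of rows.
\end{proposi}

\pf The matrix $A=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ is invertible. So solutions extend to $\ZM$, and $\Bb\psi=0$ means $\psi_{-1}=0$. Let such a $\psi\neq0$ lie in a two-dimensional $\Tt$-invariant plane whose eigenvalues have modulus at most $1$, and let $a$ and $b$ be their sum and product. By the Cayley-Hamilton theorem $\psi_1=a\psi_0$ and $b\psi_{-2}=-\psi_0$. The equations at $n=-1$ and $n=0$ become
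$$
A^*\psi_0=bA\psi_0\;,\qquad(aA+B-E)\psi_0=0\;.
$$
The first gives, up to a factor, $\psi_0=\binom{1}{\alpha}$ with $\alpha^2+\alpha+1=0$, and $b=-\alpha^2$. The second gives $a=E-\sin k-M\alpha$ and
$$
E+2M\;=\;(1+2\alpha)\sin k\;=\;\pm\,\imath\sqrt3\,\sin k\;.
$$
Hence $(k,E)$ is $(0,-4)$ or $(\pi,0)$. The first case is excluded because there $|a|=\sqrt{12}>2$. In the second case the eigenvalues are $\pm\alpha$. At $k=\pi$ the bands are $2\cos q\pm1$, so $(\pi,0)$ is regular with $\Ee^<=\{0\}$. The two waves belong to different bands and have opposite currents. For $\alpha=-z$ the wave in the lower band is the incoming one. This proves the first claims.

Now apply the same calculation to the unique limit $\Ee^<\oplus{\cal O}$ of the decaying planes from $\im\zeta>0$, that is, to the limit plane for the band projection $0$. The opposite currents at $(\pi,0)$ show that it never meets $\ker\Bb$. So the block $g=G_{00}$ of $G=(\hH(k)-\zeta)^{-1}$ extends continuously to $k\in\SM^1$, $\im\zeta\geq0$. Iterating the Schur complement formula gives
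$$
G_{nm}\;=\;\sum_{l=0}^{\min(n,m)}(-gA^*)^{n-l}\,g\,(-Ag)^{m-l}\;.
$$
The $2\times2$ matrices $gA^*$ and $Ag$ are uniformly bounded. Their spectral radii are at most $1$, since $G_{n0}$ and $G_{0m}$ decay for $\im\zeta>0$. Thus $\|G_{nm}\|\leq C(1+n)^2(1+m)^2$, and the limiting absorption principle holds with $w=(1+X_2)^{-3}$. A Neumann series preserves it when $\|w^{-1}Ww^{-1}\|$ is small.\fin

Here $\SF=0$, and the whole Chern number is carried by one zero of $r$, which has winding number $1$ by Theorem~\ref{theo-chern}. Theorem~\ref{theo-rough} shows that total interband reflection survives weak disorder at the edge. The direct sum of this model and its complex conjugate has $\Ch_2(P)=1$, and the same conclusion holds for it under weak time-reversal invariant disorder.

\appendix

\section{Jacobi matrices at complex energies}
\label{app-jacobi}

With $\Psi_n=(\psi_{n+1},\psi_n)$, the equations defining $\Ss(k,\zeta)$ read ${\cal M}\Psi_n={\cal N}\Psi_{n-1}$, where
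$$
{\cal M}=\begin{pmatrix}A&0\\0&\one\end{pmatrix}\;,\qquad
{\cal N}=\begin{pmatrix}\zeta-B&-A^*\\\one&0\end{pmatrix}\;.
$$
Writing symbols as functions of $z=e^{\imath q}$, one has $\det(z{\cal M}-{\cal N})=z^L\det(H(z)-\zeta)$, which is not the zero polynomial. By the Weierstrass normal form, $\psi\mapsto\Psi_0$ identifies $\Ss(k,\zeta)$ with the sum of the generalized eigenspaces for the finite roots. The part belonging to the roots inside a contour is the range of the projection $\frac{1}{2\pi\imath}\oint dz\,(z{\cal M}-{\cal N})^{-1}{\cal M}$.

\subsection{Local splitting of the solution space}

Fix a real point $(k_0,E_0)$. Choose $\theta<1$ so close to $1$ that the convolution kernel of $Q(k)$ is $O(\theta^{2|n|})$ and all roots at $(k_0,E_0)$ with $\theta\leq|z|\leq\theta^{-1}$ lie on the unit circle. For $(k,\zeta)$ near $(k_0,E_0)$, the roots with $|z|<\theta$ and those in this annulus define continuous families of spaces $\Ff^<$ and $\Ff^0$. Elements of $\Ff^0$ extend to exponential polynomials on $\ZM$ with $\|\psi_n\|\leq C\theta^{-|n|}|\psi|$. So $P(k)$ acts on $\Ff^0$ and splits it continuously into $\Tt$-invariant spaces $\Ff_\pm$. At $(k_0,E_0)$ the spaces $\Ff^<$, $\Ff_\pm$ are $\Ee^<$, $\Ee_\pm$.

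For non-real $\zeta$ no root lies on the unit circle. Let $\Ff^<_\pm(k,\zeta)$ be the decaying part of $\Ff_\pm$. The space $\Ff_\pm$ consists of the exponential polynomials with exponents in the annulus that are annihilated by $P_\pm(H-\zeta)+P_\mp$. The dimension of such a space at one exponent is the order of the zero of the determinant of the symbol \cite{GS}. This determinant has winding number zero on $|z|=1$, as one sees by letting $|\im\zeta|\to\infty$. Its winding number on $|z|=\theta$ is constant near $(k_0,E_0)$. Hence $\dim\Ff^<_\pm$ is constant and independent of the sign of $\im\zeta$. Likewise $z^L\det(H(z)-\zeta)$ has $L$ roots in the unit disc, so that
\begin{equation}
\label{eq-dim}
\dim\Ff^<+\dim\Ff^<_++\dim\Ff^<_-\;=\;L\;.
\end{equation}

\noindent{\bf Proof of Proposition~\ref{prop-regular}.} At real energies the form $j$ is $\Tt$-invariant. Hence $\Ee^<$ is $j$-orthogonal to all bounded solutions, and Bloch waves with different $q$ are $j$-orthogonal. For equal $q$, waves in $\Ee_+$ and $\Ee_-$ are $j$-orthogonal, as one sees by differentiating $P_+(H-E)P_-=0$ in $q$. If $(\Tt-z)\psi'=\psi$ for a Bloch wave $\psi$ with eigenvalue $z$, invariance gives $j(\psi)=0$. So at a regular point $\Tt$ is diagonalizable on $\Ee_\pm$, and $\Ee^{\rm in}_\pm$, $\Ee^{\rm out}_\pm$ are spectral subspaces of $\Tt$ on $\Ee_\pm$.

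They continue to nearby $(k,\zeta)$, and $j$ remains definite on them. For an eigenvector, \eqref{eq-current} reads
$$
(1-|z|^2)\,j(\psi)\;=\;2\,\im(\zeta)\,\|\psi_1\|^2\;.
$$
For real $\zeta$ their eigenvalues thus stay on the circle, which gives openness and continuity. Moreover, $\Ff^<_\pm$ is the continuation of $\Ee^{\rm in}_\pm$ for $\im\zeta<0$ and of $\Ee^{\rm out}_\pm$ for $\im\zeta>0$. The dimension formulas follow.\fin

\subsection{Proof of Theorem~\ref{theo-planes}}

By compactness it suffices to work near $(k_0,E_0)$. Let $F'_\eps$ be $F_\eps$ with the equation at $n=0$ deleted, and let $\ell^2_\theta$ carry the squared norm $\sum_n\theta^{-2n}\|\psi_n\|^2$. The symbol of $H(k_0)-E_0$ is invertible on $|z|=\theta$. Inverting it on $\ZM$ and restricting to $\NM$ gives a right inverse of $F'_0(k_0,E_0)$ on $\ell^2_\theta$. As $\hQ$ is bounded on $\ell^2_\theta$, the operator $F'_\eps(k,E)$ has a uniformly bounded right inverse $Y$ on this space for nearby $(k,E)$ and small $\eps$.

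On $\ell^2$ the operator $F'_\eps$ is Fredholm of index $L$ for $\eps>0$. Its range is closed and contains the dense space $\ell^2_\theta$, so it is surjective. Hence its kernel $\Phi_\eps$ has dimension $L$ and varies continuously. We compare it with
\begin{equation}
\label{eq-model}
\Ff^<(k,E)\,\oplus\,\Ff^<_+(k,E-\imath\eps)\,\oplus\,\Ff^<_-(k,E+\imath\eps)\;.
\end{equation}
The summands are uniformly transversal in $\CM^{2L}$, and their sum has dimension $L$ by \eqref{eq-dim}. For $\phi$ in the first summand, $F'_\eps\phi$ is the restriction of $\imath\eps\hQ\phi$. For $\phi$ in one of the others, the extension to $\ZM$ solves $(H+\imath\eps Q-E)\phi=0$. Therefore
$$
(F'_\eps\phi)_n\;=\;-\,\imath\eps\sum_{m<0}Q_{n-m}\phi_m\;=\;O(\eps\,\theta^{2n}|\phi|)\;.
$$
In each case $F'_\eps\phi$ is $O(\eps|\phi|)$ in $\ell^2_\theta$. Thus $\phi\mapsto\phi-YF'_\eps\phi$ maps \eqref{eq-model} into $\Phi_\eps$ and changes $(\phi_1,\phi_0)$ by $O(\eps|\phi|)$. For small $\eps$ it is injective, hence bijective. So $\Phi_\eps$ embeds in $\CM^{2L}$ at distance $O(\eps)$ from \eqref{eq-model}. Its elements satisfy $\|\psi_n\|\leq C\theta^{-n}|\psi|$, whence $\|(\hQ\psi)_0\|\leq C|\psi|$. This is \eqref{eq-bdry}.

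The limit planes at $(k_0,E_0)$ are therefore the limits of \eqref{eq-model}. Summing \eqref{eq-current} shows that the current of a decaying solution has the sign of $\im\zeta$. This gives their general form. At regular points they were identified in the proof of Proposition~\ref{prop-regular}.

Finally, for simple bands each root on the unit circle has a single Jordan block, which has exactly one invariant subspace of each dimension. The dimension occurring in the limit is the number of nearby roots inside the circle. This number is constant on the connected set of nearby $(k,\zeta)$ with a given sign of $\im\zeta$. So the limit plane is unique.\fin

\section{Winding numbers of Fredholm families}
\label{app-index}

Let $\Dd\subset\Rr$ be a finite union of rectangles and $F$ a norm continuous family of Fredholm operators of index zero on $\Dd$, invertible on $\partial\Dd$. Choose a finite-dimensional space $\Vv$ such that $\Ran F+\Vv$ is the whole Hilbert space throughout $\Dd$. Then $F^{-1}\Vv$ is a vector bundle of rank $\dim\Vv$. In a continuous frame, set
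$$
\ind(F,\Dd)\;=\;-\,\Wind_{\partial\Dd}\,\det\bigl(F:F^{-1}\Vv\to\Vv\bigr)\;.
$$
Changing the frame or enlarging $\Vv$ multiplies the determinant by a function without zeros, so this is well-defined. Up to sign it is the relative Chern number of the index bundle \cite{Ati}. It is additive in $\Dd$, invariant under homotopies of such families, and unchanged if an invertible direct summand is split off.

Consider in particular $F(k,E)=K(k)-E+\imath s(k,E)$ with $K$ continuous and $s$ real and continuous. Suppose that each $E-\imath s(k,E)$ lies in the resolvent set or the discrete spectrum of $K(k)$. This follows from the Fredholm property for $K=\tau\hH+\imath\eps\hQ$, whose essential spectrum lies in two horizontal segments and so has connected complement. Call $\im\lambda+s(k,\re\lambda)$ the {\it height} of an eigenvalue $\lambda$ of $K(k)$.

\begin{proposi}
\label{prop-flow}
{\rm (i)} The index $\ind(F,\Dd)$ is the net number of eigenvalues with $(k,\re\lambda)\in\Dd$, counted with algebraic multiplicity, whose height passes from positive to negative values as $k$ increases.

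\noindent{\rm (ii)} Suppose that the discrete eigenvalues of $K(0)$ and $K(\pi)$ have even algebraic multiplicity. Then
$$
\ind_2(F,\Dd)\;=\;\ind\bigl(F+\imath\eta,\,\Dd\cap\{0\leq k\leq\pi\}\bigr)\bmod2
$$
is defined for small real $\eta\neq0$, does not depend on $\eta$, and is invariant under homotopies of such families.
\end{proposi}

\pf On each vertical line $F$ fails to be invertible at finitely many points. For nearby $k$, the relevant eigenvalues stay inside fixed small circles. Divide $\SM^1$ into finitely many intervals with this property, and add a small constant to $s$ so that $F$ is invertible on the dividing lines. By additivity and the Riesz projections, one is reduced to small rectangles on which the determinant is $\prod_m(\lambda_m(k)-E+\imath s(k,E))$, with continuous $\lambda_m$. A linear homotopy which does not move the zeros turns each factor into
$$
\re\lambda_m(k)-E+\imath\bigl(\im\lambda_m(k)+s(k,\re\lambda_m(k))\bigr)\;.
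$$
The real part is positive at the bottom of the rectangle and negative at the top. So the winding number is $-1$ if the height changes from positive to negative, $1$ for the opposite change, and $0$ otherwise. This proves (i).

By (i), a change of $\eta$ alters the index in (ii) only through eigenvalues of $K(0)$ and $K(\pi)$ whose shifted height changes sign, hence by an even number. Along a homotopy, a value of $\eta$ which is admissible at one parameter remains admissible nearby. The parity is therefore locally constant.\fin

\begin{thebibliography}{QWZ}
\small

\bibitem[Ati]{Ati} M.~F.~Atiyah, {\sl K-theory}, Benjamin, New York, 1967, Appendix.

\bibitem[ASV]{ASV} J.~C.~Avila, H.~Schulz-Baldes, C.~Villegas-Blas, {\sl Topological invariants of edge states for periodic two-dimensional models}, Math. Phys. Anal. Geom. {\bf 16} (2013), arXiv:1202.0537.

\bibitem[BR]{BR} D.~L.~Bergman, G.~Refael, {\sl Bulk metals with helical surface states}, Phys. Rev. B {\bf 82}, 195417 (2010).

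\bibitem[BC]{BC} A.~Bols, C.~Cedzich, {\sl Absolutely continuous edge spectrum of topological insulators with an odd time-reversal symmetry}, Lett. Math. Phys. {\bf 114}, 99 (2024).

\bibitem[BSS]{BSS} A.~Bols, J.~Schenker, J.~Shapiro, {\sl Fredholm homotopies for strongly-disordered 2D insulators}, Commun. Math. Phys. {\bf 397} (2023).

\bibitem[BW]{BW} A.~Bols, A.~H.~Werner, {\sl Absolutely continuous edge spectrum of Hall insulators on the lattice}, Ann. Henri Poincar\'e {\bf 23} (2022).

\bibitem[CMT]{CMT} H.~D.~Cornean, M.~Moscolari, S.~Teufel, {\sl From orbital magnetism to bulk-edge correspondence}, Ann. Henri Poincar\'e (2024).

\bibitem[DSZ]{DSZ} A.~Drouot, J.~Shapiro, X.~Zhu, {\sl Geometric bulk-edge correspondence for $\ZM_2$-topological insulators}, arXiv:2606.27318.

\bibitem[EG]{EG} P.~Elbau, G.~M.~Graf, {\sl Equality of bulk and edge Hall conductance revisited}, Commun. Math. Phys. {\bf 229} (2002).

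\bibitem[EGS]{EGS} A.~Elgart, G.~M.~Graf, J.~H.~Schenker, {\sl Equality of the bulk and edge Hall conductances in a mobility gap}, Commun. Math. Phys. {\bf 259} (2005).

\bibitem[FSS]{FSS} E.~Fonseca, J.~Shapiro, A.~Sheta, A.~Wang, K.~Yamakawa, {\sl Two-dimensional time-reversal-invariant topological insulators via Fredholm theory}, Math. Phys. Anal. Geom. {\bf 23} (2020).

\bibitem[FK]{FK} L.~Fu, C.~L.~Kane, {\sl Topological insulators with inversion symmetry}, Phys. Rev. B {\bf 76}, 045302 (2007).

\bibitem[FHA]{FHA} I.~C.~Fulga, F.~Hassler, A.~R.~Akhmerov, {\sl Scattering theory of topological insulators and superconductors}, Phys. Rev. B {\bf 85}, 165409 (2012).

\bibitem[GS]{GS} I.~C.~Gohberg, E.~I.~Sigal, {\sl An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR Sb. {\bf 13} (1971).

\bibitem[GP]{GP} G.~M.~Graf, M.~Porta, {\sl Bulk-edge correspondence for two-dimensional topological insulators}, Commun. Math. Phys. {\bf 324} (2013).

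\bibitem[Hat]{Hat} Y.~Hatsugai, {\sl Chern number and edge states in the integer quantum Hall effect}, Phys. Rev. Lett. {\bf 71}, 3697 (1993).

\bibitem[KRS]{KRS} J.~Kellendonk, T.~Richter, H.~Schulz-Baldes, {\sl Edge current channels and Chern numbers in the integer quantum Hall effect}, Rev. Math. Phys. {\bf 14} (2002).

\bibitem[MU]{MU} M.~Malki, G.~S.~Uhrig, {\sl Delocalization of edge states in topological phases}, EPL {\bf 127}, 27001 (2019).

\bibitem[MS]{MS} A.~Martinian, T.~Stoiber, {\sl Kubo formulas and bulk-edge correspondence for curved boundaries}, arXiv:2608.29524.

\bibitem[PS]{PS} E.~Prodan, H.~Schulz-Baldes, {\sl Bulk and boundary invariants for complex topological insulators}, Springer, 2016.

\bibitem[QWZ]{QWZ} X.-L.~Qi, Y.-S.~Wu, S.-C.~Zhang, {\sl Topological quantization of the spin Hall effect in two-dimensional paramagnetic semiconductors}, Phys. Rev. B {\bf 74}, 085308 (2006).

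\bibitem[SB]{SB} H.~Schulz-Baldes, {\sl $\ZM_2$-indices and factorization properties of odd symmetric Fredholm operators}, Doc. Math. {\bf 20} (2015).

\bibitem[ST]{ST} H.~Schulz-Baldes, D.~Toniolo, {\sl Dimensional reduction and scattering formulation for even topological invariants}, Commun. Math. Phys. {\bf 381} (2021).

\bibitem[SHS]{SHS} W.~R.~Sweeney, C.~W.~Hsu, A.~D.~Stone, {\sl Theory of reflectionless scattering modes}, Phys. Rev. A {\bf 102}, 063511 (2020).

\end{thebibliography}

\end{document}
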